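\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\qed}{\hfill$\square$\medskip}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{\Large \bf Box Covering and Multifractals in Small-World Networks With Time Delay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Yang [Chaos, Solitons \& Fractals 13, 215 (2002)] derived a delay equation for the mean infected volume in a small-world network and inferred that such networks are generally multifractal. We determine the fractal structure of the random network itself, in every dimension $n$, on the continuum and on the lattice, for delays with any distribution of finite mean. If the network has volume $N$ and $h=\log(N/M)$, we prove that the least diameter with which $M$ boxes can cover it is
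\[
\la^{-1}\min(2h,\log N)+2(h/\kappa)^{1/n}+O(\log h).
\]
Here $\la$ is the growth rate and $\kappa$ is a constant of the underlying torus. The formula holds at all large scales up to the diameter and has a transition at $\sqrt N$ boxes. We also obtain the whole sandbox spectrum. The network is multifractal for $n=1$, where its box dimension is strictly smaller than its growth rate, and it is monofractal for every $n\ge2$.
\end{abstract}

\section{Introduction}

The time that an infection or a signal needs to cross a network can be changed drastically by a few long-range links. This is the small-world effect of Watts and Strogatz [1]. Newman and Watts [2] and Moukarzel [3] described it by an equation for the mean infected volume. Yang [4] allowed each shortcut to act after a time delay. He defined a fractal dimension as the logarithmic derivative of the mean volume, and took its dependence on scale and delay as a sign of multifractality. The mean volume, however, does not show how growth varies from point to point, or how many boxes are needed to cover the network.

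Later rigorous work has described the growth from a typical point. Barbour and Reinert [5,6] used branching processes to find the law of typical distances and of the infected fraction without delay, and they bounded the time to complete coverage. Komj\'athy and Vadon [7] treated the ring with exponential edge weights. Meanwhile Song, Havlin and Makse [8] defined the dimension of a network through the least number of boxes of a given diameter that cover it. When this number decays exponentially, its rate is called a transfinite dimension [9]. Komj\'athy, Molontay and Simon [10] determined this rate rigorously for trees and hierarchical graphs. For networks with random shortcuts, the results known to us come from simulation and renormalization arguments [11]. The numerical evidence on multifractality is inconclusive: box counting found none in small-world networks [12], while the sandbox method [13] found a weak signal [14].

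In this paper we determine the optimal box covering (Theorem 1) and the multifractal spectrum (Theorem 2), with logarithmic errors and with high probability. We use the branching approximation of [5,6] and the random construction of dominating sets in [15]. The idea that extreme distances arise from slow starts at both ends is familiar from weighted random graphs [16,17]. The main new step is the lower bound for boxes of arbitrary shape. It shows that a set of points of small diameter must have many of its points in one ball of about half that diameter (Lemma 3).

\section{Spreading on Small-World Networks With Time Delay}

Let $\T$ be a torus of side $L$ with a distance $\rho$, of one of two kinds. The first is the continuum $(\mathbb R/L\mathbb Z)^n$, where $\rho$ comes from a fixed norm. The second is the lattice $(\mathbb Z/L\mathbb Z)^n$, where each site is linked to its $k$ nearest sites in both directions along each axis and $\rho$ is the graph distance. The volume $\mu$ is $\beta>0$ times Lebesgue or counting measure, and $N=\mu(\T)$.

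We call a closed $\rho$-ball $K(x,s)$ a {\it local ball}. All radii below are $O(\log N)$. In this range the volume $v(s)$ of $K(x,s)$ does not depend on $x$ or $L$, and
\be
\kappa(s-c_0)_+^n\le v(s)\le\kappa(s+c_0)^n \label{vol}
\ee
for constants $\kappa>0$ and $c_0$. On the lattice, $\kappa=\beta(2k)^n/n!$. We put $v(s)=0$ for $s<0$.

Now add a Poisson number of shortcuts, with mean $N/2$ and independent uniform ends. The number joining disjoint sets $A,A'$ then has mean $\mu(A)\mu(A')/N$. Each shortcut has an independent delay distributed as $\Delta\ge0$, with $\E\Delta<\infty$. On the lattice we assume $\Delta>0$.

An influence moves at unit speed in $\T$ and crosses a shortcut, in either direction, in a time equal to its delay. Let $d(x,y)$ be the least travel time, $B(x,r)$ the closed $d$-ball, and $V(x,r)=\mu(B(x,r))$. The model of [4], in its rescaled units, is the continuum with $v(s)=s^n/n!$ and $\Delta=\delta$. The lattice with $\Delta=1$ is the Newman--Watts graph with its hop distance.

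Define a measure $\nu$ on $[0,\infty)$ by $\nu[0,s]=\E v(s-\Delta)$. The growth rate $\la>0$ is the unique root of
\be
\phi(\la)=1,\qquad \phi(\gamma)=\int e^{-\gamma u}\,\nu(du). \label{rate}
\ee
We write
\[
\La=\log N,\qquad T=\La/\la,\qquad \sigma(h)=(h/\kappa)^{1/n}.
\]
The model is fixed as $L$ grows. The positive constants $c,C$ depend only on the model and may change from line to line. We also fix a maximal $1$-separated set $\X$ for $\rho$, called the {\it net}. It has at most $CN$ points, and every point of $\T$ is within $1$ of it. A local ball of radius $u\ge1$ contains at most $Cu^n$ points of any $1$-separated set.

If overlaps are ignored, the mean volume satisfies
\[
S(r)=v(r)+\int_{[0,r]}S(r-u)\,\nu(du).
\]
In the units of [4] this is the delay equation $S^{(n)}(r)=1+S(r-\delta)$, and (\ref{rate}) reads $\la^ne^{\la\delta}=1$. Its solution is
\[
S(r)=\sum_{j\ge1}\frac{(r-(j-1)\delta)_+^{nj}}{(nj)!};
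\]
the series printed in [4] is $S(r-\delta)$. By the renewal theorem, $d\log S/d\log r\sim\la r$. We shall therefore measure dimensions against $r$ in place of $\log r$, as in [9].

To go beyond the mean we use the following branching process [5,6]. An individual born at time $b$ at position $y$ has a Poisson process of contacts $(z,\Delta,z')$, with intensity $\mu(dz)\P(d\Delta)\mu(dz')/N$. Such a contact takes place at time $b+\rho(y,z)$, and its child is born at $z'$ a time $\Delta$ later. Birth ages thus have intensity $\nu$. Given the genealogy and all the times, the positions of the children are independent and uniform.

Start one such process at time $0$ from each point of a finite set $X$, and grow a local ball around each individual from its birth. Discard a contact, with all its descendants, if $z$ or $z'$ was already covered by the ball of a retained individual. On the lattice, sites are covered one at a time and loops are ignored. At any moment the shortcuts with both ends uncovered still form a Poisson process of the original intensity. The retained contacts therefore have the law of the shortcuts met by an influence started from $X$.

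Let $y_j$ be the positions of the roots and of all children, retained or not, whose contacts take place by time $t$. In this coupling:
\begin{itemize}
\item[(i)] the local balls $K(y_j,t)$ cover $\bigcup_{x\in X}B(x,t)$;
\item[(ii)] each shortcut with an end in this union corresponds to its own parent--child pair $(i,j)$, with one end in $K(y_i,t)$ and the other at $y_j$.
\end{itemize}
For a single root, let $Y(t)$ be the number of these individuals. Then $V(x,t)\le v(t)Y(t)$. The next two lemmas bound the probabilities of fast and slow growth.

\begin{lemma}
There is $C$ such that, for $t\ge1$ and $G(t)=Ct^2e^{\la t}$, we have $\E e^{Y(t)/G(t)}\le e$. In particular, $\E Y(t)^m\le e\,m!\,G(t)^m$ for all integers $m\ge1$.
\end{lemma}

\noindent{\it Proof.} Put $\gamma=\la+1/t$. Convexity of $\phi$ gives $\phi(\gamma)\le1-2\eta$ with $\eta=c/t\le1/2$. Let $\psi_j(s)=\log\E e^{\theta Y_j(s)}$, where $Y_j$ counts only generations $0,\dots,j$. Then $\psi_0=\theta$ and
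\[
\psi_{j+1}(s)\le\theta+v(s)(e^\theta-1)+\int_{[0,s]}\big(e^{\psi_j(s-u)}-1\big)\,\nu(du).
\]
The second term accounts for children not yet born at time $s$. For $\theta\le1$, the first two terms total at most $C_0\theta e^{\gamma s}$, with $C_0\ge1$.

Take $\theta=\eta^2e^{-\gamma t}/C_0$, and suppose that $\psi_j(s)\le(C_0/\eta)\theta e^{\gamma s}$ on $[0,t]$. Then $\psi_j\le\eta$, so $e^{\psi_j}-1\le(1+\eta)\psi_j$. Since $(1+\eta)(1-2\eta)\le1-\eta$, the same bound holds for $\psi_{j+1}$. Letting $j\to\infty$ proves the lemma with $G(t)=1/\theta$. \qed

Set each shortcut aside independently with probability $\La^{-2}$. Let $V'\le V$ denote volumes in the network that remains.

\begin{lemma}
There are $C,H_0$ such that, if $H_0\le H\le2\La$, $0\le h\le H$ and $1\le w\le\min(e^H,N\La^{-n-2})$, then for every $x$,
\[
\P\big\{V'\big(x,\la^{-1}\log w+\sigma(h)+C\log H\big)<w\big\}\le e^{-h}.
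\]
\end{lemma}

\noindent{\it Proof.} Put $\epsilon=1/H$ and $w'=\lceil w/v(1)\rceil$. Let $Z(t)$ count the individuals born by time $t$, root included, when the birth intensity is $(1-\epsilon)\nu$. If $U_j$ is the random walk with step law $e^{-\la u}\nu(du)$, then
\[
\E Z(t)=\sum_{j\ge0}(1-\epsilon)^j\,\E[e^{\la U_j};U_j\le t].
\]
The mean number of visits of this walk to a unit interval is bounded, so $\E Z(t)\le Ce^{\la t}$. Its steps have finite positive mean. By renewal theory and the law of large numbers, there is $b$ such that, for every $t\ge0$, with probability at least $1/2$ some $j\le b(t+1)$ has $U_j\in(t-b,t]$. Hence $\E Z(t)\ge ce^{\la t}$ for $t\le2H/\la$. Also
\[
\E Z(t)^2=(\E Z(t))^2+(1-\epsilon)\int_{[0,t]}\E Z(t-u)^2\,\nu(du),
\]
and $\phi(2\la)<1$, so $\E Z(t)^2\le Ce^{2\la t}$. The Paley--Zygmund inequality now gives $\P\{Z(t_0)\ge w'\}\ge c$ for $t_0=\la^{-1}\log w+C$.

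By (\ref{vol}) and Jensen's inequality, $\nu[0,s]\ge\kappa(s-c_1)_+^n$ with $c_1=c_0+\E\Delta$. The children born by time $s$ found independent families, so
\be
\P\{Z(t+s)<w'\}\le\exp\big[-(1-\epsilon)\kappa(s-c_1)_+^n\,\P\{Z(t)\ge w'\}\big]. \label{boot}
\ee
Apply (\ref{boot}) with $t=t_0$ and $s=C\log H$. This reduces the failure probability to $\epsilon$. Apply it again from the new time, with $s=c_1+(1-\epsilon)^{-2/n}\sigma(h)\le\sigma(h)+C$. We obtain $\P\{Z(r)<w'\}\le e^{-h}$ for some $r$ with
\[
1\le r\le\la^{-1}\log w+\sigma(h)+C\log H.
\]

It remains to embed this process in the network. Accept $x$ as a centre born at time $0$. Call a point {\it free} if its $\rho$-distance from every accepted centre exceeds $2r$. While fewer than $w'$ centres have been accepted, the free set has volume at least $N-w'v(2r)\ge N(1-C\La^{-2})$.

Give the shortcuts independent uniform labels. Take the accepted centres in turn. For a centre $y$ born at time $b$, examine in order of label the remaining shortcuts from a point $z\in K(y,r)$ to a point that is currently free. The balls $K(y,r)$ are disjoint from each other and from the free set, so no part of the Poisson process is examined twice. The intensity in $(z,\Delta)$ is at least $(1-\La^{-2})(1-C\La^{-2})\ge1-\epsilon$ times $\mu(dz)\P(d\Delta)$. Thin it to exactly $1-\epsilon$ times. Accept the far end as a new centre if its birth time $b+\rho(y,z)+\Delta$ is at most $r$.

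Until $w'$ centres have been accepted, they evolve as the process counted by $Z(r)$. If $w'$ are accepted, their unit local balls are disjoint and are reached by time $r+1$. Then $V'(x,r+1)\ge w$. \qed

\section{Box Dimension of Delay Small-World Networks}

A {\it box} of size $\ell$ is any set of $d$-diameter at most $\ell$ [8]. Let $\ell(M)$ be the infimum of the sizes for which $M$ boxes cover $\T$. Let $R(M)$ be the infimum of the radii for which $M$ balls $B(x,r)$ cover $\T$. Thus $\ell(1)$ is the diameter of the network, and $R(M)$ is the time needed to infect it from $M$ optimally placed sources.

\begin{theorem}
There are $C,h_0$ with the following property. For $h_1\ge h_0$, with probability at least $1-C/h_1^2$, all integers $M\ge1$ with $h=\log(N/M)\ge h_1$ satisfy
\begin{align}
R(M)&=\frac h\la+\sigma(h)+O(\log h), \label{R}\\
\ell(M)&=\frac{\min(2h,\La)}\la+2\sigma(h)+O(\log h). \label{ell}
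\end{align}
Both errors are at most $C\log h$ in absolute value.
\end{theorem}

It suffices to prove this for a single $M$ with failure probability $O(h^{-3})$. We can then sum over powers of $2$, because $R$ and $\ell$ are monotone and the main terms change by $O(1)$ when $M$ is doubled. Throughout, $h$ is large and $h\le\La$.

\subsection*{Upper bounds}

Suppose first that $M\ge\La^{n+4}$. Apply Lemma 2 with $w=6he^h$, with $H=2h$, and with $h+3\log h$ in place of $h$. For $r=h/\la+\sigma(h)+C\log h$ it gives $\P\{V(x,r)<w\}\le h^{-3}e^{-h}$.

Choose $\lfloor M/2\rfloor$ independent uniform centres. A ball of volume at least $w$ misses all of them with probability at most $e^{-Mw/3N}=e^{-2h}$. The mean number of net points not within distance $r$ of a centre is therefore at most $CMh^{-3}$. With probability $1-O(h^{-3})$ there are at most $M/2$ such points, and we add them as centres. This gives $R(M)\le r+1$. Since $\ell(M)\le2R(M)$, it also gives the upper bound in (\ref{ell}) for $h\le\La/2$.

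For the other cases, let $\tau(x)$ be the least $r$ with $V'(x,r)\ge\La^2\sqrt N$. The shortcuts set aside are independent of these balls. Between two disjoint sets of this volume, the number of them with delay at most $2\E\Delta$ is Poisson with mean at least $\La^2/2$. Hence, with probability at least $1-1/N$,
\be
d(x,x')\le\tau(x)+\tau(x')+2\E\Delta\qquad\mbox{for all }x,x'\in\X. \label{join}
\ee
Lemma 2, with $H=2\La$, gives for $0\le u\le\La$
\be
\P\{\tau(x)>T/2+\sigma(u)+C\log\La\}\le\La^{-3}e^{-u}. \label{tau}
\ee

Let $h\ge\La/2$ and take $u=h$. With probability $1-O(\La^{-3})$, at most $M-1$ net points exceed the bound in (\ref{tau}). Cover each of them by its unit local ball. By (\ref{join}), the unit local balls around all the other net points form a single box of size $T+2\sigma(h)+C\log\La$. This proves the upper bound in (\ref{ell}).

Finally, use (\ref{tau}) with $u=0$ for one fixed net point and with $u=\La$ for all the others. Then (\ref{join}) gives $R(1)\le T+\sigma(\La)+C\log\La$. This proves the upper bound in (\ref{R}) for $M<\La^{n+4}$, where $h=\La-O(\log\La)$.

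\subsection*{Boxes and balls}

A box of size $2t$ need not lie in a ball of radius close to $t$. The following lemma provides a substitute as long as $2t$ is below the typical distance $T$.

\begin{lemma}
Fix $A>0$. There is $C_A$ such that, for large $N$, the following holds with probability at least $1-1/N$. For every integer $t$ with $1\le t\le(\La-C_A\log\La)/(2\la)$ and every $X\subset\X$ with $|X|\le\La^A$,
\[
\#\{(x,x')\in X^2:d(x,x')\le2t\}\le C_A\,t^{2n+1}|X|\,\max_{z\in\X}|X\cap B(z,t+1)|^2 .
\]
\end{lemma}

\noindent{\it Proof.} Fix $t$ and a nonempty $X$, and run the branching processes from $X$ to time $t$. By Lemma 1, the total number of individuals exceeds $Y_*=4|X|\La G(t)$ with probability at most $e^{|X|-4|X|\La}\le N^{-3|X|}$.

Order the individuals using only the genealogy, with the roots first. Call a non-root {\it colliding} if it lies within $\rho$-distance $6t$ of an earlier individual, and let $J$ be the number of these. Given a genealogy with at most $Y_*$ individuals, $J$ is dominated by a binomial variable of mean at most
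\[
\zeta=Y_*^2v(6t)/N\le\La^{2A+n+7}e^{2\la t}/N .
\]
Thus the conditional probability of $J\ge j$ is at most $\zeta^j$. If $C_A$ is large, then $\zeta\le e^{-1}$ for all permitted $t$, and $\zeta\le N^{-1/4}$ when $\la t\le\La/4$. In either case $\zeta^{Ct}\le1/N$. It follows that
\[
\P\{J>Ct|X|\}\le2N^{-3|X|}.
\]
There are at most $(CN)^m$ sets $X$ of size $m$, and at most $T$ values of $t$. By a union bound, it suffices to deduce the inequality of the lemma from $J\le Ct|X|$.

Call an individual {\it special} if it is a root or lies within $\rho$-distance $3t$ of another individual. A special individual that is neither a root nor colliding lies within $3t$ of a later, colliding one. Two such individuals cannot share this later one, since they would then be within $6t$ of each other. The number $Q$ of special individuals therefore satisfies
\[
Q\le|X|+2J\le Ct|X|.
\]

Let $F$ consist of the special individuals and all paths between them in the genealogical forest. Call a vertex of $F$ a {\it key} if it is special or has degree at least $3$. All leaves of $F$ are special, so there are at most $2Q$ keys. They cut $F$ into at most $2Q$ {\it chains}, which are paths between keys with no key inside.

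Take $x,x'\in X$ with $d(x,x')\le2t$, and a shortest path between them that repeats no shortcut. Cut its local parts into steps of length at most $1$. Every resulting point lies in $B(x,t)\cup B(x',t)$. By (i), we can assign to each point an individual $j$ whose ball $K(y_j,t)$ contains it. We assign $x$ and $x'$ to their roots, and the ends of each shortcut to the pair in (ii). A point may be listed more than once for this purpose.

This gives a walk on the individuals. Each step stays put, crosses a forest edge not used before, or jumps between two individuals at $\rho$-distance at most $2t+1\le3t$. Both ends of a jump are special. Between jumps the walk follows a simple forest path with special ends, so it stays in $F$. Consecutive keys on the walk are therefore equal, or joined by a jump, or the two ends of a chain.

Let $i$ be the last key visited within travel time $t$ from $x$. Let $j$ be the next key visited, or put $j=i$ if there is none. Then $x$ is within $d$-distance $t$ of $K(y_i,t)$, and $x'$ is within $d$-distance $t$ of $K(y_j,t)$. For each key define
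\[
X_i=\{x''\in X:d(x'',K(y_i,4t))\le t\}.
\]
If $i,j$ are equal or joined by a jump, then $(x,x')\in X_i\times X_i$. Otherwise $(x,x')\in X_i\times X_j$, where $i,j$ are the ends of a chain. So all the pairs being counted lie in at most $6Q$ products of two such sets. Covering $K(y_i,4t)$ by unit balls around net points gives
\[
|X_i|\le Ct^n\max_{z\in\X}|X\cap B(z,t+1)| ,
\]
and the lemma follows. \qed

\subsection*{Lower bounds}

We test a covering on points that are far from every shortcut. Put
\[
a=2n+9,\qquad p=h^ae^{-h}.
\]
Let $s$ be the largest integer with $v(s)\le h-a\log h$. By (\ref{vol}), $s=\sigma(h)+O(\log h)$. Let $\Y$ be a maximal $(2s+3)$-separated set for $\rho$, so that $|\Y|\ge cN/h$. If $y\in\Y$ and $K(y,s)$ contains no end of a shortcut, {\it mark} $y$ independently with probability $pe^{v(s)}\le1$.

The number of shortcuts with an end in a set of volume $u$ is Poisson with mean $u-u^2/2N$. Hence $m$ given points of $\Y$ are all marked with probability $p^m\exp(m^2v(s)^2/2N)$. The cases $m=1,2$ and Chebyshev's inequality give
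\be
\P\{\mbox{fewer than }p|\Y|/2\mbox{ marks}\}\le\frac C{p|\Y|}+\frac{C\La^2}N\le C\La^{-3}. \label{count}
\ee
The last step uses $p|\Y|\ge cNe^{-h}h^{a-1}\ge c\La^3$.

Conditioning on these $m$ marks only restricts the Poisson process of shortcuts. So if an event $\mathcal E$ is preserved by adding shortcuts, then for $m\le2\La$,
\be
\P\{m\mbox{ given points are marked, and }\mathcal E\}\le2p^m\,\P(\mathcal E). \label{mono}
\ee

Put $t_1=\lfloor\la^{-1}(h-(a+n+3)\log h)\rfloor$. Say that a net point $z$ {\it reaches} $y\in\Y$ if $d(z,K(y,s))\le t_1$. By (i), $z$ reaches at most $Ch^nY(t_1)$ points of $\Y$. Let $I_z$ be the number of marks that it reaches, and take $m=\lceil h\rceil$. From (\ref{mono}) and Lemma 1,
\begin{align*}
\E[I_z;I_z\ge m]&\le\frac{\E[I_z(I_z-1)\cdots(I_z-m+1)]}{(m-1)!}\\
&\le2em\,\big(Cp\,h^{n+2}e^{\la t_1}\big)^m\le2em\,(C/h)^m\le e^{-2h}.
\end{align*}
Discard every mark reached by some $z$ with $I_z\ge m$. The mean number discarded is at most $CNe^{-2h}=CMe^{-h}$. Together with (\ref{count}), this shows that with probability $1-O(h^{-3})$:
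\be
\begin{array}{l}
\mbox{more than }Mh^{a-2}\mbox{ marks remain, and}\\
\mbox{each net point reaches at most }h\mbox{ of them.}
\end{array} \label{good}
\ee

A path from a mark must travel a local distance $s$ before it can use a shortcut. So if a ball of radius $s+t_1-1$ contains a mark, a net point nearest to its centre reaches that mark. By (\ref{good}), such a ball contains at most $h$ remaining marks, and $M$ such balls cannot cover $\T$. This proves the lower bound in (\ref{R}).

For boxes, apply Lemma 3 with $A=a$. Let $t$ be the largest integer permitted there with $t\le t_1-2$. Since $\log\La\le\log4h$ when $h\ge\La/4$,
\[
2t=\la^{-1}\min(2h,\La)+O(\log h).
\]
Suppose that $M$ boxes of size $2s+2t-2$ cover $\T$. By (\ref{good}), one of them contains $m_0=\lceil h^{a-2}\rceil$ remaining marks. Let $X$ be the union, over these marks $y$, of the disjoint sets $\X\cap K(y,s+1)$. Each set has at most $Ch$ points, so $|X|\le Chm_0\le\La^a$.

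A path between two marks spends time $s$ in the local ball at each end. Each ordered pair of our marks thus gives its own pair in $X^2$ at $d$-distance at most $2t$. On the other hand, if $B(z,t+1)$ meets $\X\cap K(y,s+1)$, then $z$ reaches $y$. So (\ref{good}) gives $|X\cap B(z,t+1)|\le Ch^2$ for all $z\in\X$. Lemma 3 now yields
\[
m_0(m_0-1)\le Ch^{2n+1}\cdot hm_0\cdot h^4 .
\]
This is impossible for large $h$, because $m_0\ge h^{2n+7}$. Hence $\ell(M)\ge2s+2t-2$, which completes the proof of Theorem 1. \qed

\subsection*{The covering curve}

Taking $M=1$ gives the diameter in every dimension:
\[
\ell(1)=\frac{\log N}\la+2\Big(\frac{\log N}\kappa\Big)^{1/n}+O(\log\log N).
\]
The delay enters the main terms only through $\la$. For $M\ge\sqrt N$, balls give an optimal box covering up to the error term. For smaller $M$ it is better to use one giant box, together with small boxes around the slowest points.

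Let $N_B(\ell)$ be the least number of boxes of size $\ell$ that cover $\T$. For $n=1$, inverting (\ref{ell}) gives, for large $\ell$ up to the diameter,
\be
\log\frac N{N_B(\ell)}=\max\Big\{\frac{\la\kappa}{\la+\kappa}\cdot\frac\ell2,\ \frac{\kappa(\ell-T)}2\Big\}+O(\log\ell). \label{ring}
\ee
The two lines meet at $\ell=T+\La/\kappa$, where $N_B$ is $\sqrt N$ up to logarithmic factors. For $n\ge2$ and large $\ell\le T$,
\[
\log\frac N{N_B(\ell)}=\frac{\la\ell}2-(1+o(1))\,\la\Big(\frac{\la\ell}{2\kappa}\Big)^{1/n}.
\]
In this case $N_B$ falls from $\sqrt N$ to $1$ within a window of width asymptotic to $2(1-2^{-1/n})\sigma(\La)$.

Define the box dimension $D_B$ as the limit in probability of $(2/\ell)\log(N/N_B(\ell))$ as $\ell\to\infty$ with $\ell\le T$. The factor $2$ makes it a rate per unit radius. We have shown that
\be
D_B=\frac{\la\kappa}{\la+\kappa}\quad(n=1),\qquad D_B=\la\quad(n\ge2). \label{DB}
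\ee

\section{Multifractal Spectrum of Delay Small-World Networks}

The sandbox method [13,14] measures the moments
\[
\langle V^{q-1}\rangle_r=\frac1N\int_\T V(x,r)^{q-1}\,\mu(dx).
\]
They are governed by the time lag $g(x)=r-\la^{-1}\log V(x,r)$. Let $\Phi(s)$ be the fraction of $\T$ on which $g\ge s$, and put $s_*=\min(r,\sigma(\La))$.

\begin{theorem}
Fix $q\in\mathbb R$. There are $C,r_0$, which may depend on $q$, such that for each $r\in[r_0,T]$ the following hold with probability at least $1-Cr^{-2}$. The largest lag is at most $s_*+C\log r$, and
\be
\Phi(s+C\log r)\le e^{-\kappa s^n}\le\Phi(s-C\log r)\qquad(1\le s\le s_*). \label{lag}
\ee
Moreover, with an error at most $C\log r$,
\be
\log\langle V^{q-1}\rangle_r=\max_{0\le s\le s_*}\big\{(q-1)\la(r-s)-\kappa s^n\big\}+O(\log r). \label{mom}
\ee
\end{theorem}

\noindent{\it Proof.} By monotonicity, it is enough to prove (\ref{lag}) for integer $s$ and for $s=s_*$, each with failure probability $O(r^{-3})$. Note that $V(x,r)\ge v(r)>1$, so $g<r$ everywhere.

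For the first inequality, apply Lemma 2 with
\[
h=\kappa s^n+3\log r,\qquad H=\max(h,\la r),\qquad w=r^{-C}e^{\la(r-s)}.
\]
If $w<1$ there is nothing to prove. Otherwise, for large $C$, the conditions of the lemma hold and the time in it is at most $r-1$. Thus
\be
\P\{V(x,r-1)<w\}\le r^{-3}e^{-\kappa s^n}. \label{point}
\ee
Integration over $x$ and Markov's inequality give the first inequality in (\ref{lag}), after a change of $C$. The bound on the largest lag is trivial if $s_*=r$. If $s_*=\sigma(\La)$, take $s=s_*$ in (\ref{point}) and sum over the net. Every $B(x,r)$ contains a ball of radius $r-1$ around a net point, so the bound follows.

For the second inequality, put $h=\kappa s^n\le\La$. Lemma 1 and Markov's inequality show that $\Phi(-C\log r)\ge e^{-\kappa}$ with probability $1-O(r^{-3})$. This settles the case of bounded $h$.

For large $h$, use the marks of Section 3 with this value of $h$. Their radius is $s'=s+O(\log r)$. Put $t=(r-s')_++2$. If $y$ is marked, then
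\[
V(y,r+1)\le\sum_{z\in\X\cap K(y,s'+1)}V(z,t).
\]
By Lemma 1, the sum exceeds $r^Ce^{\la(r-s)}$ with probability at most $r^{-3}$, and this event is preserved by adding shortcuts. By (\ref{count}), (\ref{mono}) and Markov's inequality, with probability $1-O(r^{-3})$ at least $p|\Y|/4$ marks satisfy $V(y,r+1)\le r^Ce^{\la(r-s)}$. Every $x\in K(y,1)$ has $V(x,r)\le V(y,r+1)$. These unit balls are disjoint and have total volume at least $cNe^{-h}h^{a-1}\ge Ne^{-h}$. This proves (\ref{lag}).

Now write $V^{q-1}=e^{(q-1)\la(r-g)}$. For $q<1$, the second inequality in (\ref{lag}) gives the lower bound in (\ref{mom}). For the upper bound, split the range of $g$ above $C\log r$ into at most $r$ unit intervals. Then use the first inequality in (\ref{lag}) and the bound on the largest lag.

For $q\ge1$, the maximum in (\ref{mom}) is attained at $s=0$. The upper bound follows from Lemma 1 and Markov's inequality. The lower bound holds because, by (\ref{lag}), a fraction at least $1-e^{-\kappa}$ of $\T$ has $g<1+C\log r$. \qed

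For $q\ne1$, define the generalized dimension by the limit in probability
\[
D_q=\lim\frac{\log\langle V^{q-1}\rangle_r}{(q-1)r},\qquad r\to\infty,\quad r\le\min(T,\La/\kappa).
\]
For $n\ge2$, the term $\kappa s^n$ keeps the maximizer in (\ref{mom}) bounded. Thus $D_q=\la=D_B$ for every $q$, and the network is monofractal whatever the delay. For $n=1$ the expression is linear in $s$, and
\be
D_q=\begin{cases}\la,&q\ge q_c,\\[2pt] \kappa/(1-q),&q<q_c,\end{cases}
\qquad q_c=1-\frac\kappa\la . \label{Dq}
\ee
By (\ref{lag}), for $0<\alpha<\la$ the fraction of the ring on which $V(x,r)\le e^{\alpha r}$ is $\exp[-\kappa(1-\alpha/\la)r+O(\log r)]$. A whole interval of local growth rates therefore occurs.

The exponent $(q-1)D_q$ has two linear pieces. This shape is called bifractal, and it was found for fractal scale-free networks by a mean-field argument in [18]. There it comes from hubs, whereas here it comes from long gaps between shortcuts. Note also that on the ring $D_B<D_0=\min(\la,\kappa)$. The sandbox method therefore does not return the box dimension at $q=0$.

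These formulas give the effect of the delay explicitly. In the units of [4], $\la=(n/\delta)W(\delta/n)$, where $W$ is the Lambert function. On the ring $\kappa=1$, so
\[
D_B=\frac{W(\delta)}{\delta+W(\delta)},\qquad q_c=1-\frac\delta{W(\delta)} .
\]
Without delay, $\la=1$, $D_B=1/2$ and $q_c=0$. As $\delta$ grows, both $\la$ and $D_B$ decrease, their ratio tends to $1$, and $q_c\to-\infty$. Delay thus weakens the multifractality, confining it to ever more negative moments. For the Newman--Watts ring with hop distance, the results hold with $\kappa=2k\beta$ and with $\la$ given by $\beta e^{-\la}[1+2k/(e^\la-1)]=1$.

In summary, the box covering and the multifractal spectrum of a delay small-world network are determined, up to logarithmic corrections, by $n$, $\kappa$ and $\la$. In the sandbox sense, the multifractality proposed in [4] is present in one dimension and absent in all higher dimensions. We have not determined the logarithmic corrections, and we have not treated delays that grow with the size of the network.

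\section{References}

\begin{enumerate}
\item D J Watts and S H Strogatz, Collective dynamics of small-world networks, {\it Nature}, {\bf 393}, 440-442 (1998).
\item M E J Newman and D J Watts, Scaling and percolation in the small-world network model, {\it Phys. Rev.} E, {\bf 60}, 7332-7342 (1999).
\item C F Moukarzel, Spreading and shortest paths in systems with sparse long-range connections, {\it Phys. Rev.} E, {\bf 60}, R6263-R6266 (1999).
\item X S Yang, Fractals in small-world networks with time delay, {\it Chaos, Solitons \& Fractals}, {\bf 13}, 215-219 (2002).
\item A D Barbour and G Reinert, Small worlds, {\it Random Struct. Algorithms}, {\bf 19}, 54-74 (2001).
\item A D Barbour and G Reinert, Asymptotic behaviour of gossip processes and small-world networks, {\it Adv. Appl. Probab.}, {\bf 45}, 981-1010 (2013).
\item J Komj\'athy and V Vadon, First passage percolation on the Newman-Watts small world model, arXiv:1506.07693 (2015).
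\item C Song, S Havlin and H A Makse, Self-similarity of complex networks, {\it Nature}, {\bf 433}, 392-395 (2005).
\item H D Rozenfeld, S Havlin and D ben-Avraham, Fractal and transfractal recursive scale-free nets, {\it New J. Phys.}, {\bf 9}, 175 (2007).
\item J Komj\'athy, R Molontay and K Simon, Transfinite fractal dimension of trees and hierarchical scale-free graphs, arXiv:1808.02674 (2018).
\item H D Rozenfeld, C Song and H A Makse, Small-world to fractal transition in complex networks: a renormalization group approach, {\it Phys. Rev. Lett.}, {\bf 104}, 025701 (2010).
\item D L Wang, Z G Yu and V Anh, Multifractal analysis of complex networks, {\it Chin. Phys.} B, {\bf 21}, 080504 (2012).
\item T T\'el, \'A F\"ul\"op and T Vicsek, Determination of fractal dimensions for geometrical multifractals, {\it Physica} A, {\bf 159}, 155-166 (1989).
\item J L Liu, Z G Yu and V Anh, Determination of multifractal dimensions of complex networks by means of the sandbox algorithm, arXiv:1408.4244 (2014).
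\item N Alon and J H Spencer, {\it The Probabilistic Method}, 4th edition, Wiley, 2016.
\item S Janson, One, two and three times $\log n/n$ for paths in a complete graph with random weights, {\it Combin. Probab. Comput.}, {\bf 8}, 347-361 (1999).
\item H Amini and M Lelarge, The diameter of weighted random graphs, {\it Ann. Appl. Probab.}, {\bf 25}, 1686-1727 (2015).
\item S Furuya and K Yakubo, Multifractality of complex networks, {\it Phys. Rev.} E, {\bf 84}, 036118 (2011).
\end{enumerate}

\end{document}
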